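# COMPLETENESS AND HAUSDORFF RATES OF BEST-INPUT RAPIDLY-EXPLORING RANDOM TREES

Claude

*Autonomous unpublished manuscript*

Consider a control system $\dot x=f(x,u)$ in $\mathbb R^d$ that must be driven to a goal while avoiding obstacles. The rapidly-exploring random tree (RRT) of LaValle and Kuffner repeatedly draws a random state and extends the nearest vertex of a tree by the input that ends closest to that state. Kunz and Stilman showed that, with a fixed time step, this procedure may never find a solution, and they left the case of a variable time step open. Completeness has since been proved when the best input is replaced by a random one, but those arguments do not apply to the best input. This paper shows that the best-input RRT with a variable time step is probabilistically complete for every Lipschitz system, and that it covers the reachable set at a polynomial rate in the Hausdorff metric. For a fixed time step, we show that the optimal step for problems with clearance $\delta$ is of order $\delta^2$, and that the worst-case expected number of iterations is then of exact order $\delta^{-(2d+1)}$. A sufficiently small fixed step works for all solvable problems if and only if the norm used by the planner is smooth.

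**1. Introduction.** Rapidly-exploring random trees [12, 13] are a standard tool for robot motion planning, and they are also used to explore reachable states in other areas, such as power systems [17]. They need only a simulator of the dynamics, with no solver for two-point boundary value problems. Let

$$\dot x=f(x,u),\qquad x\in\mathbb R^d,\quad u\in U,$$

be a control system, and let $\phi(x,u,t)$ be the state reached from $x$ by applying the constant input $u$ for time $t$. We call $\{\phi(x,u,s):0\le s\le t\}$ an *arc*. Given a set $\mathcal F$ of collision-free states, an initial state $x_0\in\mathcal F$ and a goal set $G$, the task is to find a trajectory from $x_0$ to $G$ inside $\mathcal F$.

The best-input RRT starts from the vertex set $V_0=\{x_0\}$. At iteration $n$, it draws an independent sample $Y_n$ from a distribution $Q$ and finds a vertex $x\in V_{n-1}$ nearest to $Y_n$ in a norm $\|\cdot\|$. It then selects an arc from $x$ by one of the following rules, where $h>0$ is a parameter.

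- *Fixed step*: $t=h$, and $u$ minimizes $\|Y_n-\phi(x,u,t)\|$ over $U$.
- *Random step*: $t$ is drawn independently and uniformly from $[0,h]$, and $u$ minimizes the same distance.
- *Best step*: the pair $(u,t)$ minimizes this distance over $U\times[0,h]$.

If the arc lies in $\mathcal F$, its endpoint is added to $V_{n-1}$ to form $V_n$. Otherwise $V_n=V_{n-1}$. Ties are broken in any measurable way. A rule is *screened* if the minimum is taken only over arcs that lie in $\mathcal F$. Rules are unscreened unless we say otherwise.

Let $\tau$ be the first $n$ with $V_n\cap G\neq\varnothing$. The planner is *probabilistically complete* on a problem if $P(\tau<\infty)=1$. A stronger requirement is that the tree come close to all reachable states at once. With $\rho(y,V)=\inf_{x\in V}\|y-x\|$, we measure this on a set $R$ of reachable states by

$$d_\infty(R,V_n)=\sup_{y\in R}\rho(y,V_n).$$

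Every vertex is itself reachable, so this is the only side of the Hausdorff distance that needs to be controlled.

Existing completeness results do not cover these rules. The argument of LaValle and Kuffner [13] assumes an "attraction sequence" leading to the goal, whose existence was not established. Kunz and Stilman [11] then gave a system on which the fixed step rule is not probabilistically complete, and they left the remaining variants as an open question; see also [9], Section II-A. Kleinbort et al. [9] settled the variant in which both the input and the duration are random. Their proof, like that of [14], waits until the random input imitates the control of a reference solution, which the best input need never do. Other positive results change the planner: they forbid repeated inputs at a vertex [4], steer a fully actuated system by interpolation [3], or use a different tree search [6]. The completeness proofs of recent planners that select best inputs still rest on additional random extensions [16]. Hausdorff rates for reachable sets are known when the data are independent trajectory endpoints [15], but the vertices of an RRT are not of this kind.

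In this paper, we answer the question of Kunz and Stilman for best inputs. The random step and screened best step rules are probabilistically complete for every $h$, and their failure probability decays exponentially. The same holds for the unscreened best step rule if its arcs are short compared with the clearance, and an example shows that some such restriction is needed. We assume no controllability, and the bounds depend neither on the dimension of $U$ nor on the number of switches in a solution. We also determine the worst-case complexity of the optimally tuned fixed step rule, and the norms for which it can be made complete. The deterministic part of our proof is a quantitative form of the nearest-point argument used in the invariance theorems of Bony [1] and Brezis [2] and in the extremal aiming of Krasovskii and Subbotin [10]; see also [5]. We combine it with a potential function that turns progress toward individual samples into uniform coverage.

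Section 2 gives the assumptions and two lower bounds. Section 3.1 treats the fixed step rule when the clearance is known, and Section 3.2 shows that a variable step removes the need for this knowledge. Section 4 concludes, and the proofs are in the Appendices.

**2. System assumptions.** Throughout, $d\ge2$, $U$ is a compact metric space, and $\mathcal F$ is bounded and either open or closed. For screened rules we take $\mathcal F$ closed, so that the minimum is attained. We write $\mu$ for Lebesgue measure, $|\cdot|$ for the Euclidean norm and $B(x,r)$ for a closed ball in the planner's norm. We use the following terms.

- *Trajectory*: A trajectory of duration $S$ is an absolutely continuous map $\pi:[0,S]\to\mathbb R^d$ with $\pi(0)=x_0$ and $\dot\pi(s)\in f(\pi(s),U)$ for almost every $s$.
- *Clearance*: The trajectory has clearance $\delta$ if $B(\pi(s),\delta)\subseteq\mathcal F$ for all $s$. We write $R(T,\delta)$ for the set of states visited by trajectories with duration at most $T$ and clearance $\delta$.

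The three assumptions concern the dynamics, the samples and the norm.

[A] *Lipschitz dynamics.* The function $f$ is continuous, and there are constants $M>0$ and $L\ge0$ such that, for all $x,x',u$,

$$\|f(x,u)\|\le M,\qquad \|f(x,u)-f(x',u)\|\le L\|x-x'\|.$$

Drift, nonholonomic constraints and finite input sets are all allowed.

[B] *Sampling density.* There is $p>0$ such that $Q(A)\ge p\,\mu(A)$ for every Borel set $A\subseteq\mathcal F$. This covers uniform sampling, with or without a bias toward the goal.

[C] *Smooth norm.* The norm $\|\cdot\|$ is differentiable away from the origin. Weighted Euclidean norms and the $\ell_q$ norms with $1<q<\infty$ are smooth. The $\ell_1$ and $\ell_\infty$ norms are not, and neither is the sum of a position norm and a velocity norm.

DEFINITION 1. A problem is $(T,\delta)$-*solvable* if $B(x,\delta)\subseteq G$ for some $x\in R(T,\delta)$. It is *solvable* if this holds for some $T,\delta>0$.

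If $\mathcal F$ and $G$ are open, solvability just means that some collision-free trajectory reaches $G$.

DEFINITION 2. $\mathcal P(\delta)$ is the class of $(1,\delta)$-solvable problems in which the norm is Euclidean, $\mathcal F\subseteq[-1,1]^d$, $Q$ is uniform on $[-1,1]^d$, and [A] holds with $M=2$ and $L=1$.

Our first lower bound shows that short steps are slow and that long fixed steps can fail altogether.

PROPOSITION 1. *There are $c,\delta_0>0$, depending only on $d$, such that the following hold for $\delta\le\delta_0$.*

(i) *If $h\le96\delta^2$, then for both the fixed step and the best step rule,*

$$\sup_{\mathcal P(\delta)}\mathbb E[\tau]\ge c\,h^{-1}\delta^{-(2d-1)}.$$

(ii) *If $h>96\delta^2$, then the fixed step rule has $P(\tau=\infty)>0$ on some problem in $\mathcal P(\delta)$.*

The second shows that no fixed step can compensate for the failure of [C].

PROPOSITION 2. *For every norm that violates* [C], *there is a solvable problem satisfying* [A] *and* [B] *on which the fixed step rule has $P(\tau=\infty)>0$ for every $h>0$.*

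Both are proved in Appendix C. In all of the examples, $\mathcal F$ is convex and $f$ does not depend on $x$.

**3. Hausdorff accurate exploration using best inputs.** A direct attempt to make the tree follow a given trajectory fails because one sample determines both the vertex and the input. The samples that would select a desired input at a desired vertex may all be closer to other vertices. We therefore follow the distance function $\rho(\cdot,V_n)$ instead of any branch of the tree.

Let $\ell_a$ denote the derivative of the norm at $a\ne0$. In the Euclidean case, $\ell_a(b)=\langle a,b\rangle/|a|$. For a finite set $V$ and $y\notin V$, define the *approach speed*

$$\mathcal A(y)=\min_{x\in V:\ \|y-x\|=\rho(y,V)}\ \max_{u\in U}\ \ell_{y-x}(f(x,u)).\tag{1}$$

To first order, a best-input arc of duration $t$ ends at least $t\mathcal A(y)$ closer to the sample $y$ than it starts. The second-order loss is of order $t^2/\rho(y,V)$ in the Euclidean case, and the right step balances these two terms.

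To state the Euclidean bounds, let $\kappa_{d-1}$ be the volume of the unit ball of $\mathbb R^{d-1}$, and put

$$N(t,\varepsilon)=\frac{(48e^{LT})^{d+1}}{\kappa_{d-1}\,p\,\varepsilon^{d}}\Big(\frac Tt\Big)^{(d+1)/2}.$$

3.1. *A priori knowledge of the clearance.* If the required accuracy is known, a suitable step can be fixed in advance.

THEOREM 1. *Assume* [A]–[C], *and let $T,\delta>0$ and $0<\varepsilon\le\delta/2$. There is $h_\varepsilon>0$ such that, for the fixed step rule with any $h\le h_\varepsilon$, there is $N<\infty$ with*

$$P\big(\rho(x,V_n)>\varepsilon\big)\le e^{1-n/N}\qquad\text{for all }x\in R(T,\delta)\text{ and }n\ge0.\tag{2}$$

*For the Euclidean norm, one may take*

$$h_\varepsilon=\frac{\varepsilon^2e^{-2LT}}{36M^2T},\qquad N=N(h,\varepsilon).$$

The proof, in Appendix A, has two main steps. If some point of a trajectory is far from the tree, then the distance to the tree must grow along every nearby translate of that trajectory, and this forces the approach speed to be positive on a substantial set. A sample in that set then lowers the distance function on a region of definite volume. The integral of the distance function is bounded, so this cannot go on for long.

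On a $(T,\delta)$-solvable problem, the choice $\varepsilon=\delta/2$ gives $P(\tau>n)\le e^{1-n/N}$, and hence $\mathbb E[\tau]\le1+2N$. Taking $h=h_{\delta/2}$ and comparing with Propositions 1 and 2, we obtain the following. Here $\asymp$ denotes equality up to factors depending only on $d$.

COROLLARY 1. *For the fixed step rule and $\delta\le\delta_0$,*

$$\inf_{h>0}\ \sup_{\mathcal P(\delta)}\mathbb E[\tau]\asymp\delta^{-(2d+1)},$$

*and this order is attained only by steps of order $\delta^2$. Moreover, a norm satisfies* [C] *if and only if, on every solvable problem satisfying* [A] *and* [B], *the fixed step rule is probabilistically complete for all sufficiently small $h$.*

This is consistent with the counterexample of [11], in which the step is not chosen according to the required accuracy.

3.2. *Adapting to unknown clearance.* The step in Theorem 1 depends on $\delta$, $T$, $L$ and $M$, which are rarely known. The random step and screened best step rules need none of these quantities.

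THEOREM 2. *Assume* [A]–[C], *and let $h,T,\delta>0$. Consider the random step rule, the screened best step rule, or, if $Mh\le\delta/2$, the unscreened best step rule. For every $0<\varepsilon\le\delta/2$, inequality* (2) *holds with some $N<\infty$. In particular, the planner is probabilistically complete on every $(T,\delta)$-solvable problem.*

*For the Euclidean norm, put $t_\varepsilon=\min(h,h_\varepsilon)$. One may take $N=N(t_\varepsilon,\varepsilon)$ for the best step rules and $N=(2h/t_\varepsilon)N(t_\varepsilon/2,\varepsilon)$ for the random step rule. Furthermore, for all $n\ge2$,*

$$\mathbb E\big[d_\infty(R(T,\delta),V_n)\big]\le C\Big(\frac n{\log n}\Big)^{-1/m},\tag{3}$$

*where $m=2d+1$ for the best step rules, $m=2d+3$ for the random step rule, and $C\equiv C(d,p,L,M,T,\delta,h)$.*

See Appendix B for the proof. With a single value of $h$, the screened best step rule thus needs $O(\delta^{-(2d+1)})$ expected iterations as $\delta\to0$, which matches the optimally tuned fixed step. The next corollary, proved in the same appendix, removes the restrictions on duration and clearance.

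COROLLARY 2. *Assume* [A]–[C], *and let $R=\bigcup_{T,\delta>0}R(T,\delta)$. For the random step and screened best step rules with any $h>0$, $d_\infty(R,V_n)\to0$ almost surely.*

When $\mathcal F$ is open, $R$ is the set of all states reachable without collision.

REMARK 1. The proofs use only that $\dot\pi(s)$ lies in the convex hull of $f(\pi(s),U)$. Hence, if $f$ is affine in $u$ and $U$ is a polytope, the guarantees continue to hold when the planner tries only the vertices of $U$.

REMARK 2. The restriction on $h$ for the unscreened best step rule cannot simply be dropped. Identify $\mathbb R^2$ with $\mathbb C$, and take $x_0=1/2$, $\mathcal F=B(x_0,1/4)$, $U=[-1,1]$, $h=4\pi$ and $Q$ uniform on $[-1,1]^2$. Let $f(z,u)=iz+u(-\cos\arg z)_+z$ for $|z|\le2$, and $f(z,u)=f(2z/|z|,u)$ otherwise. As long as the modulus is at most $2$,

$$\phi(x_0,u,t)=\tfrac12\exp\Big(it+u\int_0^t(-\cos s)_+\,ds\Big).$$

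The integral is at least $2$ for $t\in[2\pi,4\pi]$. So every sample of modulus at least $e^{-2}/2$ is the endpoint of an arc, and every other sample is within $e^{-2}/2$ of an endpoint. Almost surely, the best arc therefore ends off the circle $|z|=1/2$. Collision-free arcs stay on this circle, so the tree never grows, although nearby points of the circle are reachable with positive clearance.

REMARK 3. Following Hauser and Zhou [7], one can append the accumulated cost to the state. Suppose that $\mathcal F$ and $G$ are open, that the running cost is nonnegative and satisfies [A], and that the optimal cost is less than $c_{\max}$. Run the random step rule with uniform samples in $\mathcal F\times(-1,c_{\max})$. By Corollary 2, the cost of the cheapest solution in the tree converges almost surely to the optimal cost. For random inputs, asymptotic optimality of this construction was shown in [8].

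**4. Conclusions.** We have shown that the best-input RRT needs no random inputs to be probabilistically complete: with a smooth norm, a variable time step suffices. For a fixed time step, the upper and lower bounds match. They give the optimal step $\delta^2$ and the complexity $\delta^{-(2d+1)}$, and they show that smoothness of the norm is necessary.

Two questions about variable steps remain. Proposition 1 shows that the exponent $2d+1$ is sharp for the unscreened best step rule when $h$ is of order $\delta^2$. We do not know whether the exponents in Theorem 2 are sharp when $h$ stays fixed as $\delta\to0$. We also do not know whether [C] is necessary for variable steps, since the proof of Proposition 2 does not apply when arbitrarily short arcs are available.

## APPENDIX A: PROOF OF THEOREM 1

We prove four lemmas, the last of which yields both theorems. Fix $T$, $\delta$ and $\varepsilon\le\delta/2$. Since $R(T,\delta)\subseteq B(x_0,MT)$, inequality (2) is trivial if $\varepsilon\ge MT$. So assume $\varepsilon<MT$, and put

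$$r=\varepsilon e^{-LT}/6.$$

For $\lambda>0$, define the nondecreasing function

$$\omega(\lambda)=\sup\Big\{\frac{\|a+b\|-\|a\|-\ell_a(b)}{\|b\|}:\ \|a\|=1,\ 0<\|b\|\le\lambda\Big\}.$$

A differentiable convex function is continuously differentiable. Thus [C] makes $a\mapsto\ell_a$ uniformly continuous near the unit sphere, and $\omega(\lambda)\to0$ as $\lambda\to0$. We also have $|\ell_a(b)|\le\|b\|$. Choose $h_\varepsilon>0$ so that

$$Mh_\varepsilon\le\frac r4,\qquad \frac{LMh_\varepsilon}2+M\omega\Big(\frac{Mh_\varepsilon}r\Big)\le\frac rT.\tag{4}$$

For the Euclidean norm, $\omega(\lambda)\le\lambda/2$. The bound $r<MTe^{-LT}/6$ gives $r\le MT/4$ and $Lr\le M$. Hence (4) holds for $h_\varepsilon=r^2/(M^2T)$, which is the value in Theorem 1.

Given a finite set $V$ containing $x_0$, define from (1)

$$\sigma(y)=\begin{cases}(\mathcal A(y)-r/T)_+,& r\le\rho(y,V)\le\varepsilon-r,\\ 0,&\text{otherwise.}\end{cases}$$

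This is a Borel function with values in $[0,M]$. The first lemma shows that it bounds the progress of a short arc from below.

LEMMA A.1. *If $\sigma(y)>0$, $x$ is any vertex nearest to $y$, and $0<t\le h_\varepsilon$, then*

$$\min_{u\in U}\|y-\phi(x,u,t)\|\le\rho(y,V)-t\sigma(y).$$

PROOF. Choose $u$ with $\ell_{y-x}(f(x,u))\ge\mathcal A(y)$, and let $b=\phi(x,u,t)-x$. By [A], $\|b\|\le Mt$ and $\|b-tf(x,u)\|\le LMt^2/2$. Since $\|y-x\|\ge r$, the definition of $\omega$ and homogeneity give

$$\begin{aligned}\|y-x-b\|&\le\|y-x\|-\ell_{y-x}(b)+Mt\,\omega(Mt/r)\\&\le\rho(y,V)-t\Big[\mathcal A(y)-\frac{LMt}2-M\omega(Mt/r)\Big].\end{aligned}$$

By (4), the bracket is at least $\sigma(y)$. □

The second lemma shows that $\sigma$ cannot be small near a trajectory that the tree has not yet covered.

LEMMA A.2. *Let $\pi$ be a trajectory of duration $S\le T$, and suppose that $\rho(\pi(s),V)>\varepsilon$ for some $s$. Then, for every $z\in B(0,r)$,*

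$$\int_0^S\sigma(\pi(s)+z)\,ds\ge r.$$

PROOF. Write $y(s)=\pi(s)+z$ and $\psi(s)=\rho(y(s),V)$. The function $\psi$ is Lipschitz. It satisfies $\psi(0)\le r$ because $x_0\in V$, and it exceeds $\varepsilon-r$ somewhere. Hence there is an interval $[s_1,s_2]$ on which $r\le\psi\le\varepsilon-r$, with $\psi(s_1)=r$ and $\psi(s_2)=\varepsilon-r$.

At almost every $s\in(s_1,s_2)$, both $\psi$ and $\pi$ are differentiable and $\dot\pi(s)\in f(\pi(s),U)$. Fix such an $s$, and let $x$ be any vertex nearest to $y(s)$. The function $\|y(\cdot)-x\|$ is at least $\psi$, equals $\psi$ at $s$, and is differentiable at $s$ by [C]. The two derivatives therefore agree, and

$$\psi'(s)=\ell_{y(s)-x}(\dot\pi(s))\le\max_{u\in U}\ell_{y(s)-x}(f(x,u))+L\|\pi(s)-x\|.$$

We have $\|\pi(s)-x\|\le\psi(s)+r$. Minimizing over the nearest vertices gives

$$\psi'(s)\le\mathcal A(y(s))+L(\psi(s)+r).$$

Divide by $\psi(s)+r\ge2r$ and integrate to get

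$$LT+\log3=\log\frac\varepsilon{2r}\le\frac1{2r}\int_{s_1}^{s_2}\mathcal A(y(s))_+\,ds+LT.$$

The last integral is thus at least $2r$. On $[s_1,s_2]$ we have $\sigma(y(s))\ge\mathcal A(y(s))_+-r/T$, and the result follows because $s_2-s_1\le T$. □

The third lemma spreads progress at one point over a neighborhood. For $g\ge0$, let

$$\Gamma(g)=\begin{cases}\kappa_{d-1}(gr/16)^{(d+1)/2}&\text{for the Euclidean norm,}\\ (g/2)\,\mu(B(0,g/4))&\text{for any other norm.}\end{cases}$$

In both cases $\Gamma$ is increasing and convex, and $\Gamma(0)=0$.

LEMMA A.3. *Suppose that $\rho(y,V)\ge r$, $0<g\le r/4$ and $\|y-x'\|\le\rho(y,V)-g$. Then*

$$\int_{B(y,r)}\big[\rho(w,V)-\rho(w,V\cup\{x'\})\big]\,dw\ge\Gamma(g).$$

PROOF. Let $D=\rho(y,V)$. The integrand is nonnegative, and it is at least

$$D-\|w-y\|-\|w-x'\|.\tag{5}$$

On $B(y,g/4)$ this quantity is at least $g/2$, which proves the claim for a non-Euclidean norm.

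For the Euclidean norm, write $x'=y+\lambda a$ with $|a|=1$ and $0\le\lambda\le D-g$. Consider the cylinder of points

$$w=y+sa+\xi,\qquad r/8\le s\le r/4,\quad \xi\perp a,\quad|\xi|^2\le gr/16.$$

On the cylinder, $|w-y|\le s+|\xi|^2/(2s)\le s+g/4\le r$. The number $k=D-g-s$ satisfies $k\ge r/2\ge s$, so $|\lambda-s|\le k$. Consequently

$$|w-x'|\le k+\frac{|\xi|^2}{2k}\le k+\frac g{16}.$$

Thus (5) is at least $g/2$ on the cylinder. Its volume is $(r/8)\kappa_{d-1}(gr/16)^{(d-1)/2}$, and multiplying by $g/2$ gives $\Gamma(g)$. □

Let $0<t\le h_\varepsilon$ and $0<q\le1$. Call a rule *$(t,q)$-greedy* if the following holds whenever the selected nearest vertex $x$ satisfies $B(x,\delta/2)\subseteq\mathcal F$. Conditionally on the past and on the sample $y$, with probability at least $q$, the new vertex set contains a point $x'$ such that

$$\|y-x'\|\le\min_{u\in U}\|y-\phi(x,u,t')\|\qquad\text{for some }t'\in[t,h_\varepsilon].$$

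LEMMA A.4. *Every $(t,q)$-greedy rule satisfies* (2) *with*

$$N=\frac{2^{d+1}\varepsilon}{pq\,\Gamma(tr/T)}.$$

*For the Euclidean norm, this equals $N(t,\varepsilon)/q$.*

PROOF. Fix a trajectory $\pi$ with duration $0<S\le T$ and clearance $\delta$. Let $\nu$ be the first $n$ such that $\rho(\pi(s),V_n)\le\varepsilon$ for all $s$. It suffices to show that $P(\nu>n)\le e^{1-n/N}$. Define

$$I_s(V)=\int_{B(\pi(s),2r)}\min\{\rho(w,V),\varepsilon\}\,dw,\qquad \Phi(V)=\frac1{\varepsilon S\,\mu(B(0,2r))}\int_0^SI_s(V)\,ds.$$

Then $0\le\Phi\le1$, and neither $I_s$ nor $\Phi$ increases when a vertex is added.

Condition on the first $n-1$ iterations, suppose that $\nu>n-1$, and write $V=V_{n-1}$. Fix $s$, and consider a sample $y\in B(\pi(s),r)$ with $\sigma(y)>0$. Since $\rho(y,V)\le\varepsilon-r$, the selected vertex $x$ lies in $B(\pi(s),\varepsilon)$. Therefore $B(x,\delta/2)\subseteq B(\pi(s),\delta)\subseteq\mathcal F$. By Lemma A.1, with probability at least $q$ the set $V_n$ contains a point $x'$ with

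$$\|y-x'\|\le\rho(y,V)-t\sigma(y).$$

Here $t\sigma(y)\le Mh_\varepsilon\le r/4$. The ball $B(y,r)$ lies in $B(\pi(s),2r)$, and $\rho(\cdot,V)\le\varepsilon$ on it, so the truncation in $I_s$ has no effect there. Lemma A.3 then shows that $I_s$ drops by at least $\Gamma(t\sigma(y))$. Writing $\mathbb E'$ for the conditional expectation and using [B], we obtain

$$\mathbb E'[I_s(V)-I_s(V_n)]\ge pq\int_{B(0,r)}\Gamma\big(t\sigma(\pi(s)+z)\big)\,dz.$$

For each $z\in B(0,r)$, Jensen's inequality and Lemma A.2 give

$$\frac1S\int_0^S\Gamma\big(t\sigma(\pi(s)+z)\big)\,ds\ge\Gamma(tr/S)\ge\Gamma(tr/T).$$

By Fubini's theorem, the decrement $\Delta=\Phi(V_{n-1})-\Phi(V_n)$ therefore satisfies

$$\mathbb E'[\Delta]\ge\frac{pq\,\Gamma(tr/T)}{2^d\varepsilon}=\frac2N.$$

Since $0\le\Delta\le1$, we have $e^{-\Delta}\le1-\Delta/2$, and so $\mathbb E'[e^{-\Delta}]\le e^{-1/N}$. It follows that

$$\mathbb E\big[e^{\Phi(V_n)}\mathbf 1_{\{\nu>n\}}\big]\le e^{-1/N}\,\mathbb E\big[e^{\Phi(V_{n-1})}\mathbf 1_{\{\nu>n-1\}}\big].$$

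Iterating and using $0\le\Phi\le1$ gives $P(\nu>n)\le e^{1-n/N}$. In the Euclidean case,

$$\Gamma(tr/T)=\kappa_{d-1}(\varepsilon e^{-LT}/24)^{d+1}(t/T)^{(d+1)/2},$$

which gives the stated value of $N$. □

We can now prove Theorem 1. If $h\le h_\varepsilon$, every arc of duration $h$ has length at most $r/4\le\delta/2$. When $B(x,\delta/2)\subseteq\mathcal F$, the best such arc from $x$ is therefore accepted. So the fixed step rule is $(h,1)$-greedy, and Lemma A.4 applies. □

## APPENDIX B: PROOF OF THEOREM 2

We keep the notation of Appendix A and put $t_\varepsilon=\min(h,h_\varepsilon)$. We first check that the variable step rules are greedy. Suppose that $B(x,\delta/2)\subseteq\mathcal F$. Then all arcs from $x$ with duration at most $t_\varepsilon$ lie in $\mathcal F$.

(i) *Random step.* The duration falls in $[t_\varepsilon/2,t_\varepsilon]$ with probability $t_\varepsilon/(2h)$, and the best arc of that duration is then accepted. The rule is $(t_\varepsilon/2,\ t_\varepsilon/(2h))$-greedy.

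(ii) *Best step.* All arcs of duration $t_\varepsilon$ take part in the minimization, so the selected arc is at least as good as each of them. It lies in $\mathcal F$, either because of screening or because its length is at most $Mh\le\delta/2$. The rule is $(t_\varepsilon,1)$-greedy.

Lemma A.4 now gives (2) with the stated values of $N$. If $x\in R(T,\delta)$ and $B(x,\delta)\subseteq G$, then $\rho(x,V_n)\le\delta/2$ implies $\tau\le n$. This proves completeness.

Next we prove (3). For all sufficiently small $\varepsilon$ we have $t_\varepsilon=h_\varepsilon$, and hence $N=K\varepsilon^{-m}$ with $K$ independent of $\varepsilon$. Since $R(T,\delta)\subseteq B(x_0,MT)$, a volume comparison shows that $R(T,\delta)$ contains an $\varepsilon$-net with at most $(1+2MT/\varepsilon)^d$ points. Applying (2) at each of them,

$$P\big(d_\infty(R(T,\delta),V_n)>2\varepsilon\big)\le(1+2MT/\varepsilon)^d\,e^{1-n\varepsilon^m/K}.$$

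For large $n$, take $\varepsilon=(2K\log n/n)^{1/m}$. The right-hand side is then $O(1/n)$, because $d<m$. The error never exceeds $MT$, so its expectation is at most $2\varepsilon+O(1/n)$. Enlarging $C$ covers the remaining values of $n$. □

PROOF OF COROLLARY 2. For the two rules in question, (2) holds for all $T$ and $\delta$. Since $\rho(x,V_n)$ is nonincreasing in $n$, it tends to zero almost surely for each $x\in R$. The set $R$ is bounded, so for every integer $k\ge1$ it contains a finite $(1/k)$-net. Applying the pointwise convergence on these nets gives the uniform convergence. □

## APPENDIX C: PROOFS OF PROPOSITIONS 1 AND 2

We begin with Proposition 1(i). In the example, the goal lies above the initial state, but the best input points downward unless the sample is almost exactly above its nearest vertex.

PROOF OF PROPOSITION 1(i). Let $\delta\le1/8$ and $\theta=2\delta$. Take $\mathcal F=[-1,1]^d$ and $x_0=(0,\dots,0,1-3\delta)$. The inputs are pairs $(u,w)$, where $u$ is a unit vector in $\mathbb R^{d-1}$ and $w\in[\theta,1]$. The corresponding velocity is

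$$f(u,w)=\big((1-w)u,\ \theta(2-1/w)\big),$$

so $|f|^2\le2$. The input $w=1$ moves straight up and reaches height $1-\delta$ at time $1$, with clearance $\delta$. Let $G$ be the ball of radius $\delta$ around that endpoint. The problem belongs to $\mathcal P(\delta)$.

Give a state $x$ with last coordinate $x_d$ the weight

$$W(x)=\exp\Big(\frac{x_d-(1-3\delta)}{h\theta}\Big),$$

and let $Z_n=\sum_{x\in V_n}W(x)$. Then $Z_0=1$, and $W\ge e^{1/(2h)}$ on $G$. An arc with input $(u,w)$ and duration $t\le h$ multiplies the weight by

$$\chi=\exp\big((t/h)(2-1/w)\big)\le e.$$

Suppose that the selected vertex $x$ has $W(x)\ge1$. Write the sample as $y=x+(\xi,b)$ with $\xi\in\mathbb R^{d-1}$, and note that $b\le3\delta$. We claim that the selected arc satisfies

$$\chi\le e^2\Big[e^{-1/(2\theta)}+\mathbf 1_{\{|b|\le48\delta\}}\exp\Big(-\sqrt{\frac{|\xi|}{216\delta^2}}\Big)\Big].\tag{6}$$

There are three cases.

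I. $t=h$ and $w<2\theta$. Then $\chi\le e^{2-1/(2\theta)}$, and (6) holds.

II. $t=h$ and $w\ge2\theta$. After minimizing over $u$, the squared distance from the endpoint to $y$ is

$$J(w)=(|\xi|-h+hw)^2+(b-2h\theta+h\theta/w)^2.$$

The value $w/2$ is also admissible, so

$$\begin{aligned}0\ge J(w)-J(w/2)&=\frac{hw}2\Big(2|\xi|-2h+\frac{3hw}2\Big)-\frac{h\theta}w\Big(2b-4h\theta+\frac{3h\theta}w\Big)\\&\ge hw(|\xi|-h)-\frac{2h\theta}w(b+h).\end{aligned}$$

Hence $w^2|\xi|\le2h+2\theta b$. As $h\le96\delta^2$, this gives both $b\ge-h/\theta\ge-48\delta$ and $w^2|\xi|\le204\delta^2$. Now (6) follows from $\chi=e^{2-1/w}$.

III. $t<h$, which can occur only for the best step rule. Either $t=0$, or $t$ is an interior minimizer of a quadratic. In both cases the arc reduces the squared distance to $y$ by $t^2|f|^2\le2h^2$, and no other arc reduces it by more. Compare with arcs of duration $h$ for which $\langle u,\xi\rangle=|\xi|$. The choice $w=1/2$ gives a reduction of $h|\xi|-h^2/4$, so $|\xi|\le9h/4\le216\delta^2$. If $b<0$, the choice $w=\theta$ gives a reduction of at least $h|b|-2h^2$, so $|b|\le4h\le48\delta$. The right-hand side of (6) is therefore at least $e$, and the claim follows.

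The integral of the right-hand side of (6) with respect to $Q(dy)$ is at most

$$e^2\Big[e^{-1/(4\delta)}+96\delta\,(216\delta^2)^{d-1}\int_{\mathbb R^{d-1}}e^{-\sqrt{|\zeta|}}\,d\zeta\Big]\le\beta:=C_1\delta^{2d-1},$$

where $C_1$ depends only on $d$. A child of a vertex with $W<1$ has weight at most $e$, and rejected arcs add nothing. Summing over the possible parents gives

$$\mathbb E[Z_{n+1}]\le(1+\beta)\mathbb E[Z_n]+e,$$

so $\mathbb E[Z_n]\le(1+e/\beta)e^{\beta n}$. For $n=\lfloor1/(4h\beta)\rfloor$, Markov's inequality yields

$$P(\tau\le n)\le(1+e/\beta)e^{-1/(4h)}\le(1+e/\beta)e^{-1/(384\delta^2)}.$$

This is at most $1/2$ if $\delta\le\delta_0(d)$. Thus $\mathbb E[\tau]\ge(n+1)/2\ge1/(8h\beta)$. □

The other two statements share a construction in which a lattice of vertices prevents the only useful input from being selected. The idea of blocking an input through the Voronoi cells of existing vertices is due to Kunz and Stilman [11].

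Let $e_1,\dots,e_d$ be a basis of $\mathbb R^d$. Take $\mathcal F=\{\sum_iy_ie_i:\max_i|y_i|\le1\}$, let $Q$ be uniform on $\mathcal F$, and let $x_0\in\mathcal F$ be a multiple of $e_d$. Put

$$\mathbb L=\mathbb Ze_1+\dots+\mathbb Ze_{d-1},\qquad \mathcal K=\{k\in\mathbb L:\|k\|\le\max_{i<d}\|e_i\|\}.$$

Given $\eta>0$ and a vector $v$, the system has the finitely many constant velocities $v$ and $\eta k$, $k\in\mathcal K$. Note that $0\in\mathcal K$ and that the system does not depend on $h$. Finally, let $\Lambda=(x_0+h\eta\mathbb L)\cap\mathcal F$.

LEMMA C.1. *Suppose that $\|y-x-hv\|>\|y-x\|$ for every $y\in\mathcal F$ and every $x\in\Lambda$ nearest to $y$. Then, under the fixed step rule, with positive probability $V_n\subseteq\Lambda$ for all $n$.*

PROOF. Suppose that the current vertex set $V$ is a proper subset of $\Lambda$. The set $\Lambda$ is a finite rectangular grid, so some $z\in\Lambda\setminus V$ is a grid neighbor of a point of $V$. Every vertex $x$ nearest to $z$ then has $z-x\in h\eta\mathcal K$. Thus $z$ is the endpoint of an arc from $x$, and this arc lies in $\mathcal F$ by convexity. If the sample is close enough to $z$, its nearest vertices are among those of $z$, and $z$ is the unique best endpoint. So $z$ is added with positive probability. Repeating this finitely often, we reach the vertex set $\Lambda$ with positive probability.

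From then on $v$ is never selected, because the zero velocity is strictly better. Every other arc ends in $\Lambda$ or outside $\mathcal F$, so the vertex set never changes again. □

PROOF OF PROPOSITION 1(ii). Use the standard basis, with

$$x_0=(1-3\delta)e_d,\qquad \eta=1/8,\qquad v=e_1/2+2\delta e_d,\qquad G=B(x_0+v,\delta).$$

The trajectory $x_0+sv$, $0\le s\le1$, has clearance $\delta$, so the problem belongs to $\mathcal P(\delta)$. The goal is disjoint from $\Lambda$. If $x\in\Lambda$ is nearest to $y\in\mathcal F$, then $|y_1-x_1|\le h/8$ and $y_d-x_d\le3\delta$. Therefore

$$|y-x-hv|^2-|y-x|^2\ge\frac{h^2}4-\frac{h^2}8-12h\delta^2.$$

This is positive when $h>96\delta^2$, and Lemma C.1 applies. □

PROOF OF PROPOSITION 2. Let $e_d$ be a unit vector at which the norm is not differentiable. There are distinct linear functionals $\lambda_1,\lambda_2$ with $\lambda_i(e_d)=1$ and $|\lambda_i(\cdot)|\le\|\cdot\|$. Put $\lambda=(\lambda_1+\lambda_2)/2$, and let $e_1,\dots,e_{d-1}$ be a basis of the kernel of $\lambda$. The functionals $\lambda_1$ and $\lambda_2$ are linearly independent, so there is a vector $v$ with $\lambda_1(v)=-1$ and $\lambda_2(v)=3$. Then $\lambda(v)=1$.

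Take $x_0=0$, $\eta=1/(3\sum_{i<d}\|e_i\|)$ and $G=B(Tv,T/2)$. For small $T>0$, the trajectory $s\mapsto sv$ makes this problem $(T,T/2)$-solvable. The goal is disjoint from $\Lambda$, since $\lambda\ge T/2$ on $G$ and $\lambda=0$ on $\Lambda$.

Fix any $h>0$. Let $y\in\mathcal F$, let $b=\lambda(y)$, and let $x\in\Lambda$ be nearest to $y$. Rounding the first $d-1$ coordinates of $y$ toward zero, to multiples of $h\eta$, shows that

$$\|y-x\|\le|b|+h/3.$$

Also, $\lambda_1(y-x)+\lambda_2(y-x)=2b$. If $b\ge0$, then

$$\|y-x-hv\|\ge\lambda_1(y-x)+h=2b-\lambda_2(y-x)+h\ge|b|+2h/3.$$

If $b<0$, then

$$\|y-x-hv\|\ge-\lambda_2(y-x)+3h=2|b|+\lambda_1(y-x)+3h\ge|b|+8h/3.$$

In both cases $\|y-x-hv\|>\|y-x\|$, and Lemma C.1 gives $P(\tau=\infty)>0$. □
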